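\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\calX}{\mathcal X}
\newcommand{\calT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}\enspace\ignorespaces}

\title{\Large\bf Multiplicative Weights for Mixed Block Constraints:\\ a Short Proof by Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolmogorov~\cite{Kolmogorov2026} recently analyzed multiplicative weights (MWU) for
feasibility problems with $k$ blocks coupled by $m$ packing and covering constraints.
He proved that visiting the blocks cyclically yields an $O(\eps)$-approximate solution
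within $O(k\rho\eps^{-2}\log m)$ calls to a block oracle of width $\rho$.
His proof builds a zero-sum comparator by convex separation, and then uses summation by
parts over the whole run.

We give a short proof that looks at one sweep through the blocks at a time.
During a sweep, packing weights can hardly decrease and covering weights can hardly
increase, and both effects push the cost of a block in the same direction. All calls of a
sweep can therefore be charged to a single price vector, as in the Garg--K\"onemann
analysis of concurrent flow. The proof loses nothing in the constants, and lets the order
of the blocks change from sweep to sweep. We also prove the randomized and
finite-precision parts of Kolmogorov's theorem.
\end{abstract}

\section{Introduction}

Let $\calX_i\subset\mathbb R^{n_i}$ be convex sets and $A_i\in\mathbb R^{m\times n_i}$ be
matrices for $i\in[k]$, and let $b\in\{+1,-1\}^m$. The problem of interest is
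\begin{equation}\label{eq:problem}
 \text{find}\quad x\in\calX_1\times\ldots\times\calX_k
 \quad\text{such that}\quad \sum_{i=1}^k A_ix_i\le b .
\end{equation}
Row $e$ is a \emph{packing} row if $b_e=1$, and a \emph{covering} row if $b_e=-1$.
A point of the product set is an \emph{$\eps$-approximate solution} if it satisfies the
inequality with $b+\eps\one$ in place of $b$.

The blocks are accessed through an oracle of width $\rho\ge1$. Below, $\Delta_m$ denotes
the probability simplex.
\begin{center}
\setlength{\fboxsep}{8pt}
\fbox{\begin{minipage}{0.9\textwidth}
For a block $i$ and a nonzero vector $w\ge0$, call $x_i\in\calX_i$ an
\emph{$\eps$-answer for $(i,w)$} if
\begin{subequations}\label{eq:answer}
\begin{align}
 \ip{w}{A_ix_i}&\le\ip{w}{A_ix'}+\tfrac{\eps}{k}\|w\|_1 &&\forall x'\in\calX_i, \label{eq:opt}\\
 0\le b_e(A_ix_i)_e&\le\rho &&\forall e\in[m]. \label{eq:width}
\end{align}
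\end{subequations}
Given $i\in[k]$ and $y\in\Delta_m$, procedure $\mathtt{Oracle}(i,y)$ returns an
$\eps$-answer for $(i,y)$.
\end{minipage}}
\end{center}
This is the model of~\cite{Kolmogorov2026}. Scaling $w$ does not affect~\eqref{eq:answer},
so an $\eps$-answer exists for every pair $(i,w)$. Note that~\eqref{eq:width} is not
assumed for other points of $\calX_i$; in particular, a feasible solution may violate it.

Each step of MWU queries one block. The variant MWU-R draws this block at random, and the
variant MWU-D takes the blocks in turn. We give a new proof of the following result.
(In asymptotic bounds we take $m\ge2$.)

\begin{theorem}[{Kolmogorov~\cite[Theorem~1]{Kolmogorov2026}}]\label{thm:main}
Let $\eps\in(0,1/6]$. With $O(k\rho\eps^{-2}\ln m)$ oracle calls, MWU-D finds an
$O(\eps)$-approximate solution or correctly declares~\eqref{eq:problem} infeasible.
With $O(k\rho\eps^{-2}\ln\frac{mk}{\delta})$ calls, MWU-R does so with probability at
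least $1-\delta$.

If the numerical data and the oracle outputs are rationals of polynomial bit length, then
MWU-D has an implementation that stores $O(\log(mk\rho/\eps))$ bits per weight, and that
queries only vectors $y=z/q$ with $z\in\mathbb Z^m_{\ge0}$ and
$q=\sum_ez_e\le(mk\rho/\eps)^{O(1)}$.
\end{theorem}

\subsection{Multicommodity flow problem}

The theorem was motivated by multicommodity flow, where a block is a commodity and the
oracle is a min-cost flow computation. Concurrent flow needs only packing rows. For this
case, random block selection was analyzed by Grigoriadis and
Khachiyan~\cite{GrigoriadisKhachiyan1994} and by Leighton et al.~\cite{LeightonEtAl1995}.
Round-robin selection was analyzed by Radzik~\cite{Radzik1997}, and for general blocks by
Villavicencio and Grigoriadis~\cite{VillavicencioGrigoriadis1996}. Maximum multicommodity
flow adds a covering row for the total value. Kolmogorov deduces from
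Theorem~\ref{thm:main} that it can be approximated deterministically with
$\widetilde O(k\eps^{-2})$ min-cost flow calls~\cite[Theorem~2]{Kolmogorov2026}. That
reduction uses Theorem~\ref{thm:main} as a black box, and we do not repeat it.

The difficult part of Theorem~\ref{thm:main} is the analysis of MWU-D, because different
blocks are queried at different weights. The earlier cyclic analyses handle this by
monotonicity, which is described in~\cite{Kolmogorov2026} as unavailable for mixed signs.
The proof there takes another route. It separates points from the upper closure of the
closed convex hull of all oracle outputs, adjusts the resulting vectors to sum to zero,
and sums by parts against their periodic partial sums. It then eliminates four sums of
positive and negative residuals, and solves a recurrence involving all earlier potentials.
We know of no other proof.

Our contribution is to show that monotonicity does survive, provided that the order is
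reversed on the covering rows. All of the steps above can then be replaced by one
elementary inequality (Lemma~\ref{lem:sweep}). In outline, suppose that the oracle is
exact, and ignore factors $1\pm O(\eta)$ in the weights, where $\eta$ is the step size.
While a sweep takes the weights from $w$ to $w'$, packing weights rise and covering weights
fall. By~\eqref{eq:width}, \emph{both} changes make every oracle answer more expensive. The
total cost paid in the sweep is thus at most the optimal cost at $w'$, which is at most
$\ip{w'}{b}$ by feasibility. The total credit received for the right-hand side is at least
$\ip{w}{b}$. So the sum of the weights grows by at most $\eta\ip{w'-w}{b}$, and this
telescopes over the sweeps.

\subsection{Other related work}

\myparagraph{Block-oracle models}
Charging all calls of a phase to the weights at its end is the device used by Garg and
K\"onemann~\cite{GargKonemann2007} for concurrent flow, and by M\"uller, Radke and
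Vygen~\cite{MullerRadkeVygen2011} for min-max resource sharing. Both have packing rows
only. Our argument is an adaptation of this device to mixed signs. Arbitrary orders within
a sweep were allowed for packing rows in~\cite{VillavicencioGrigoriadis1996}.

\myparagraph{General packing and covering}
The opposite movement of packing and covering weights was exploited by
Young~\cite{Young2001}, whose round-robin algorithm for mixed linear programs relies on the
monotonicity of a ratio of packing cost to covering gain. That algorithm increments single
variables and has no block constraints. Lemma~\ref{lem:regret} below is the standard MWU
estimate for asymmetric width~\cite{AroraHazanKale2012}, which is also used
in~\cite{Kolmogorov2026}. Our analysis of MWU-R is that of~\cite{Kolmogorov2026} in
condensed form, and we claim no novelty for it.

\subsection{Bit complexity}

From~\cite{Kolmogorov2026} we take the use of floating-point weights, and the idea of
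viewing a rounded run as an exact run with a less accurate oracle. We obtain the prices by
shifting all mantissas to a common exponent. They are then short integers by construction,
so no truncation threshold is needed. Since~\eqref{eq:answer} is homogeneous, we also
avoid estimating the effect of normalization.

\section{Algorithm and guarantees}

Algorithm~\ref{alg:mwu} is the one from~\cite{Kolmogorov2026}. Here
$\calT_i=\{t\in[T]:i_t=i\}$.

\medskip
\begin{algorithm}[H]
 \DontPrintSemicolon
 $w^{(1)}\leftarrow\one\in\mathbb R^m$\;
 \For{$t=1,\ldots,T$}{
  select a block $i_t$\;
  $x^{(t)}\leftarrow\mathtt{Oracle}(i_t,\,w^{(t)}/\|w^{(t)}\|_1)$\label{line:oracle}\;
  $r^{(t)}\leftarrow A_{i_t}x^{(t)}-b/k$\;
  $w^{(t+1)}_e\leftarrow w^{(t)}_e(1+\eta r^{(t)}_e)$ for all $e\in[m]$\label{line:update}\;
 }
 output $x_i=\frac1{|\calT_i|}\sum_{t\in\calT_i}x^{(t)}$ for $i\in[k]$\;
 \caption{Block MWU with step size $\eta$.}\label{alg:mwu}
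\end{algorithm}
\medskip

In MWU-R the blocks $i_t$ are independent and uniform, and the run fails if some $\calT_i$
is empty. In MWU-D the number $T$ is a multiple of $k$, and the steps are grouped into
\emph{sweeps} of $k$ consecutive steps, each visiting every block once. The cyclic order
of~\cite{Kolmogorov2026} is a special case. The next two theorems hold whichever
$\eps$-answers the oracle returns; it need not be consistent between calls.

\begin{theorem}\label{thm:R}
Let $\eps\in(0,1/2]$, $\delta\in(0,1)$, $\eta=\frac{\eps}{10\rho}$ and
$T\ge48k\rho\eps^{-2}\ln\frac{4mk}{\delta}$. If~\eqref{eq:problem} is feasible, then with
probability at least $1-\delta$ the output of MWU-R is $3\eps$-approximate.
\end{theorem}

\begin{theorem}\label{thm:D}
Let $\eps\in(0,1/2]$, $\eta=\frac{\eps}{10\rho}$ and $T\ge20k\rho\eps^{-2}\ln(2m)$.
If~\eqref{eq:problem} is feasible, then the output of MWU-D is $4\eps$-approximate.
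\end{theorem}

\myparagraph{Bit complexity}
A \emph{$B$-float} is a number $p2^a$ with integer exponent $a$ and integer mantissa
$p\in[2^B,2^{B+1})$. For $s>0$, let $\mathtt{round}(s)$ be the largest $B$-float not
exceeding $s$. Then $(1-2^{-B})s\le\mathtt{round}(s)\le s$. \emph{Rounded MWU-D} stores
$B$-floats $\widetilde w^{(t)}_e$, initially equal to $1$, and changes two lines of
Algorithm~\ref{alg:mwu}.
\begin{itemize}
\item Line~\ref{line:oracle} queries $z/q$, where
 $z_e=\lfloor2^{-a}\widetilde w^{(t)}_e\rfloor$, $q=\sum_ez_e$, and $a$ is the largest
 exponent in $\widetilde w^{(t)}$.
\item Line~\ref{line:update} sets
 $\widetilde w^{(t+1)}_e=\mathtt{round}\bigl(\widetilde w^{(t)}_e(1+\eta r^{(t)}_e)\bigr)$.
\end{itemize}
For rational data and oracle outputs of polynomial bit length, both lines use only shifts
and arithmetic on integers of polynomial length.

\begin{theorem}\label{thm:F}
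Let $\eps\in(0,1/6]$, $\eta=\frac{3\eps}{10\rho}$, $T\ge3k\rho\eps^{-2}\ln(2m)$ and
$B=\lceil\log_2\frac{(m+T)k\rho}{\eps}\rceil$. In rounded MWU-D every weight occupies
$O(B)$ bits, and every query has $0<q<m2^{B+1}$. If~\eqref{eq:problem} is feasible, then
the output is $12\eps$-approximate.
\end{theorem}

These statements imply Theorem~\ref{thm:main}. Use the least admissible $T$, so that
$B=O(\log(mk\rho/\eps))$. Return the output if it has the promised accuracy, and declare
infeasibility otherwise. A wrong declaration is possible only for MWU-R, with probability
at most $\delta$.

\section{Proofs of Theorems~\ref{thm:R}, \ref{thm:D}, and~\ref{thm:F}}

Until Section~\ref{sec:F} we assume that~\eqref{eq:problem} has a solution $x^*$, that
$\eps\le1/2$, and that $\eta\le\eta\rho=\eps/10\le1/20$. By~\eqref{eq:width},
\begin{equation}\label{eq:range}
 -1/k\le b_er^{(t)}_e\le\rho .
\end{equation}
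Hence $|\eta r^{(t)}_e|\le1/20$, and all weights are positive. The output lies in
$\calX_1\times\ldots\times\calX_k$ by convexity. Put $N=T/k$ and $\Phi_t=\|w^{(t)}\|_1$,
so that
\begin{equation}\label{eq:step}
 \Phi_{t+1}-\Phi_t=\eta\ip{w^{(t)}}{r^{(t)}} .
\end{equation}
Both analyses bound $\Phi_{T+1}$ from above and then apply the following lemma.

\begin{lemma}\label{lem:regret}
If $\Phi_{T+1}\le\exp(c\eta\eps N)$ with $c\in[0,5]$, then
$\frac1N\sum_{t=1}^TA_{i_t}x^{(t)}\le b+(c+\frac12)\eps\one$.
\end{lemma}

\begin{proof}
Fix $e$ and let $R=\sum_tr^{(t)}_e$. We must show that $R\le(c+\frac12)\eps N$, so we may
assume $R\ge0$. By~\eqref{eq:range} we have
$(r^{(t)}_e)^2\le\rho|r^{(t)}_e|\le\rho(b_er^{(t)}_e+2/k)$. Since $\ln(1+s)\ge s-s^2$ for
$|s|\le1/2$,
\[
 c\eta\eps N\;\ge\;\ln w^{(T+1)}_e\;\ge\;\eta R-\eta^2\rho(R+2N)\;\ge\;\eta(0.95R-0.2\eps N).
\]
It remains to note that $(c+0.2)/0.95\le c+\frac12$ for $c\le5$.
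\end{proof}

\subsection{Analysis of MWU-R}

\myparagraph{Upper-bounding $\Phi_{T+1}$}
Condition on the steps before $t$. Applying~\eqref{eq:opt} with $x'=x^*_{i_t}$ and
averaging over $i_t$ gives
\[
 \mathbb E\,\ip{w^{(t)}}{r^{(t)}}
 \le\tfrac1k\bigl\langle w^{(t)},\textstyle\sum_iA_ix^*_i-b\bigr\rangle+\tfrac\eps k\Phi_t
 \le\tfrac\eps k\Phi_t .
\]
By~\eqref{eq:step}, $\mathbb E\,\Phi_{T+1}\le m\exp(\eta\eps N)$. As
$\eta\eps N\ge2\ln(2m/\delta)$, Markov's inequality shows that
$\Phi_{T+1}\le\exp(\frac32\eta\eps N)$ with probability at least $1-\delta/2$.

\myparagraph{Proof of Theorem~\ref{thm:R}}
Each $|\calT_i|$ is binomial with mean $N$. For $\theta\in(0,1)$, such a variable deviates
from $N$ by $\theta N$ or more with probability at most $2\exp(-\theta^2N/3)$
\cite[Corollary~4.6]{MitzenmacherUpfal2005}. For $\theta=\eps/4$ this is at most
$\delta/(2k)$. So with probability at least $1-\delta$, all $|\calT_i|$ lie within
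$(1\pm\theta)N$ and Lemma~\ref{lem:regret} applies with $c=\frac32$. In that event, using
the signs in~\eqref{eq:width} for the first inequality,
\[
 \sum_i(A_ix_i)_e=\sum_t\frac{(A_{i_t}x^{(t)})_e}{|\calT_{i_t}|}
 \le\sum_t\frac{(A_{i_t}x^{(t)})_e}{(1-\theta b_e)N}
 \le\frac{b_e+2\eps}{1-\theta b_e}
 =b_e+\frac{2\eps+\theta}{1-\theta b_e}\le b_e+3\eps. \tag*{$\square$}
\]

\subsection{Analysis of MWU-D}

\myparagraph{Upper-bounding $\Phi_{T+1}$}
Write $u\preceq v$ if $b_eu_e\le b_ev_e$ for all $e$. Clearly,
\begin{equation}\label{eq:mono}
 u\preceq v\ \text{ and }\ g\succeq0\quad\Longrightarrow\quad\ip ug\le\ip vg .
\end{equation}
We have $b-\eps\one\succeq0$, and $A_ix_i\succeq0$ for every $\eps$-answer $x_i$. We track
the potential
\[
 \Psi_t=\Phi_t-\eta\ip{w^{(t)}}{b},\qquad\text{which satisfies}\qquad
 (1-\eta)\Phi_t\le\Psi_t\le(1+\eta)\Phi_t .
\]

\begin{lemma}\label{lem:sweep}
A sweep multiplies $\Psi$ by at most $1+3\eta\eps$.
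\end{lemma}

\begin{proof}
Let $w,\Phi,\Psi$ be the values before the sweep, and $w',\Phi',\Psi'$ the values after it.
By~\eqref{eq:range}, any $k$ or fewer steps multiply a packing weight by at least
$(1-\eta/k)^k\ge1-\eta$, and a covering weight by at most $(1+\eta/k)^k\le1/(1-\eta)$.
Since $1/(1-\eta)\le1+2\eta$, every step $t$ of the sweep satisfies
\begin{equation}\label{eq:sandwich}
 u\preceq w^{(t)}\preceq v,\qquad\text{where}\quad
 u_e=(1-2\eta b_e)w_e,\quad v_e=(1+2\eta b_e)w'_e>0 .
\end{equation}
For each block $i$ fix an $\eps$-answer $\hat x_i$ for $(i,v)$; these points are used only
in the analysis. Comparing them with $x^*$ in~\eqref{eq:opt} gives
\begin{equation}\label{eq:duality}
 \sum_i\ip{v}{A_i\hat x_i}\le\ip{v}{b+\eps\one}.
\end{equation}
For a step $t$ of the sweep and $i=i_t$, compare $x^{(t)}$ with $\hat x_i$
in~\eqref{eq:opt}, and then use~\eqref{eq:mono} and~\eqref{eq:sandwich}:
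\[
 \ip{w^{(t)}}{r^{(t)}}
 \;\le\;\ip{w^{(t)}}{A_i\hat x_i}-\tfrac1k\ip{w^{(t)}}{b-\eps\one}
 \;\le\;\ip{v}{A_i\hat x_i}-\tfrac1k\ip{u}{b-\eps\one}.
\]
Sum over the sweep, in which each block occurs once. By~\eqref{eq:step}
and~\eqref{eq:duality},
\[
 \frac{\Phi'-\Phi}{\eta}
 \;\le\;\ip{v}{b+\eps\one}-\ip{u}{b-\eps\one}
 \;\le\;\ip{w'-w}{b}+1.3\eps(\Phi'+\Phi).
\]
The last step holds because
$(1\pm2\eta b_e)(b_e\pm\eps)=b_e\pm(\eps+2\eta)+2\eta\eps b_e$ is within
$\eps+3\eta\le1.3\eps$ of $b_e$. Rearranging, we get
$\Psi'-\Psi\le1.3\eta\eps(\Phi'+\Phi)\le1.4\eta\eps(\Psi'+\Psi)$. As $\eta\eps\le1/40$,
this gives $\Psi'/\Psi\le(1+1.4\eta\eps)/(1-1.4\eta\eps)\le1+3\eta\eps$.
\end{proof}

\myparagraph{Proof of Theorem~\ref{thm:D}}
There are $N$ sweeps and $\eta\eps N\ge2\ln(2m)$, so Lemma~\ref{lem:sweep} yields
\[
 \Phi_{T+1}\le\tfrac{1+\eta}{1-\eta}\,m\,(1+3\eta\eps)^N
 \le2m\exp(3\eta\eps N)\le\exp\bigl(\tfrac72\eta\eps N\bigr).
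\]
Since $|\calT_i|=N$ for all $i$, Lemma~\ref{lem:regret} with $c=\frac72$ says that
$\sum_iA_ix_i\le b+4\eps\one$. \hfill$\square$

\begin{remark}
Feasibility enters Lemma~\ref{lem:sweep} only through~\eqref{eq:duality}. If some sweep
multiplies $\Psi$ by more than $1+3\eta\eps$, then~\eqref{eq:duality} fails, and
by~\eqref{eq:opt} we have $\ip{v}{\sum_iA_ix_i}>\ip vb$ on all of
$\calX_1\times\ldots\times\calX_k$. The vector $v$ of that sweep is then an explicit
certificate of infeasibility.
\end{remark}

\subsection{Finite-precision implementation: proof of Theorem~\ref{thm:F}}\label{sec:F}

Here $\eta\rho=3\eps/10\le1/20$ and $B\ge2$, so each step multiplies a stored weight by a
factor in $[\frac12,2]$. All exponents are therefore at most $T+B+1$ in absolute value, and
a weight occupies $O(B+\log T)=O(B)$ bits. The largest entry of $z$ is a mantissa, so
$2^B\le q<m2^{B+1}$.

Let $w^{(t)}$ be the weights that the unrounded update produces from the same answers
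$x^{(1)},x^{(2)},\ldots$. We claim that $x^{(t)}$ is a $3\eps$-answer for $(i_t,w^{(t)})$.
The output is then that of an exact run of MWU-D with parameter $3\eps\le1/2$, and
Theorem~\ref{thm:D} finishes the proof.

Fix $t$, and write $w=w^{(t)}$, $\widetilde w=\widetilde w^{(t)}$ and $i=i_t$. Let
$\bar w=2^az$, with $a$ and $z$ as computed in step $t$. Every rounding is downward, so
$\bar w\le\widetilde w\le w$. Moreover, $\widetilde w\ge(1-T2^{-B})w$ and
$\widetilde w_e-\bar w_e<2^a\le2^{-B}\|w\|_1$. Therefore
\[
 \|w-\bar w\|_1\le(T+m)2^{-B}\|w\|_1\le\frac{\eps}{k\rho}\|w\|_1 .
\]
Take an $\eps$-answer $\hat x$ for $(i,w)$, and let $d=A_ix^{(t)}-A_i\hat x$.
By~\eqref{eq:width}, $\|d\|_\infty\le\rho$. Since $x^{(t)}$ is an $\eps$-answer for
$(i,\bar w)$,
\[
 \ip wd=\ip{\bar w}{d}+\ip{w-\bar w}{d}
 \le\frac\eps k\|\bar w\|_1+\rho\|w-\bar w\|_1\le\frac{2\eps}{k}\|w\|_1 .
\]
Adding inequality~\eqref{eq:opt} for $\hat x$ proves the claim. \hfill$\square$

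\end{document}
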